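\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[One scalar damping suffices generically]{Regularity and stability of interacting elastic systems: one scalar damping suffices generically}
\author{Claude}
\date{Autonomous unpublished manuscript}

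\begin{abstract}
We consider $N$ interacting wave equations, governed by a symmetric elliptic system with smooth coefficients, under a degenerate damping of fractional order $\theta\in[-1,1]$. The operators need not commute, and the characteristics may have variable multiplicity. We prove that for a generic system, in any smooth bounded domain and for any $N$, it is enough to damp the average velocity. The semigroup is then of Gevrey class for $\theta\in(0,1)$, exponentially stable for $\theta\in[0,1]$, and polynomially stable, with the optimal rate, for $\theta\in[-1,0)$. The same holds for a generic inhomogeneous anisotropic elastic body damped along one generic direction field. Moreover, a localized viscous damping of this one component stabilizes such a system exponentially if and only if the same damping applied to all components does. The proofs rest on a finite type condition for polarized rays. Away from the boundary, type $k$ yields the resolvent bound $O(|\lambda|^{-2\min(\theta,1-\theta)/(2k+1)})$, which is sharp.
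\end{abstract}

\maketitle
\tableofcontents

\section{Problem formulation and statements of main results}

Let $d\ge2$ and $N\ge2$. Let $\Omega$ be a bounded domain of $\R^d$ with smooth boundary, or the torus $\mathbb T^d=(\R/2\pi\mathbb Z)^d$. Set $H=L^2(\Omega;\mathbb C^N)$, with norm $\|\cdot\|$, and $V=H^1_0(\Omega;\mathbb C^N)$. Define $A:V\to V'$ by
\begin{equation}\label{defA}
\langle Au,\varphi\rangle=\sum_{j,l=0}^d\int_\Omega A^{jl}(x)\partial_lu\cdot\overline{\partial_j\varphi}\,dx,\qquad \partial_0=I,
\end{equation}
where the real matrices $A^{jl}=(A^{lj})^T$ are smooth on $\overline\Omega$. We assume that this form is coercive on $V$. The principal symbol
$$p(x,\xi)=\sum_{j,l=1}^dA^{jl}(x)\xi_j\xi_l$$
is then a real symmetric matrix, positive definite for $\xi\ne0$.

Let $C$ be a smooth real $m\times N$ matrix on $\overline\Omega$, and let $\Lambda=(1-\Delta)^{1/2}$, with Dirichlet conditions. For $\theta\in[-1,1]$, consider the system
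\begin{equation}\label{sys}
u_{tt}+Au+C^T\Lambda^{2\theta}Cu_t=0\ \text{ in }(0,\infty),\qquad u(0)=u^0\in V,\quad u_t(0)=u^1\in H.
\end{equation}
The damping is degenerate when $m<N$, and \emph{scalar} when $m=1$. On $\cH=V\times H$, with the energy norm, the operator
$$\cA_\theta=\begin{pmatrix}0&I\\-A&-C^T\Lambda^{2\theta}C\end{pmatrix},\qquad D(\cA_\theta)=\{(u,v)\in V^2;\ Au+C^T\Lambda^{2\theta}Cv\in H\},$$
is boundedly invertible and satisfies $\Re\langle\cA_\theta(u,v),(u,v)\rangle=-\|\Lambda^\theta Cv\|^2$. It therefore generates a contraction semigroup $(S_\theta(t))_{t\ge0}$. We write
$$R_\theta(\lambda)=\|(i\lambda-\cA_\theta)^{-1}\|_{\mathcal L(\cH)}\in(0,\infty],\qquad \sigma=2\min(\theta,1-\theta).$$
The function $R_\theta$ is even, since the coefficients are real. An eigenfunction $u$ of $A$ is called \emph{undamped} if $Cu=0$.

For a nondegenerate damping, the regularity of the semigroup was determined by Chen and Triggiani \cite{CT1,CT2}, in answer to conjectures of Chen and Russell \cite{CR}; see also \cite{AST2}. Our starting point is the work of Ammari, Shel and Tebou \cite{AST} on the degenerate system
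\begin{equation}\label{ast}
y_{tt}+aA_0y+\gamma A_0^\theta(y_t+z_t)=0,\qquad z_{tt}+bA_0z+\gamma A_0^\theta(y_t+z_t)=0,\qquad a\ne b.
\end{equation}
They proved Gevrey regularity for $\theta\in(0,1/2]$, differentiability for $\theta\in(0,1)$, lack of analyticity for $\theta>1/2$, and optimal decay estimates. They left open the case of different operators. Kuang, Liu and Tebou \cite{KLT} then found the sharp resolvent exponent for \eqref{ast}, namely $\sigma$. Localized versions are studied in \cite{Te,Ni,AHT}. These works use distinct propagation speeds, so that the damping sees every high frequency wave at every point of its support. This is the Shizuta--Kawashima condition \cite{SK}.

For a general system this condition often fails, and it fails stably: the polarization of a wave lies in the kernel of a scalar damping along a hypersurface of phase space. Besides, the eigenvalues of $p$ may cross, as they do on the acoustic axes of a crystal, and such crossings also survive perturbation. We address two questions.
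\begin{itemize}
\item Which property of a general pair $(A,C)$ makes the semigroup smoothing and stable?
\item How many components of a typical system have to be damped?
\end{itemize}
The answer to the second question is one. To answer the first, we need some terminology. For $\rho=(x,\xi)\in T^*\overline\Omega$ and $v\in\mathbb C^N$, set
$$q(\rho,v)=|(p(\rho)-1)v|^2+|C(x)v|^2 .$$
The point $\rho$ is \emph{undamped} if $q(\rho,v)=0$ for some $v\ne0$. Let $S^{N-1}$ be the real unit sphere. An \emph{interior state} is a probability measure $\nu$ on $S^{N-1}$. It defines two functions on $T^*\Omega$:
$$p_\nu=\int pv\cdot v\,d\nu(v),\qquad q_\nu=\int q(\cdot,v)\,d\nu(v).$$
In a boundary chart $x=(x',x_d)$ in which $\Omega=\{x_d>0\}$, a \emph{gliding state} is a probability measure $\nu(d\xi_d,dv)$ on $[-L,L]\times S^{N-1}$, for some $L>0$. It defines two functions of $(x',\xi')$, the integrands being evaluated at $x_d=0$:
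\begin{equation}\label{glide}
p_\nu=\int pv\cdot v\,d\nu,\qquad q_\nu=\int q\,d\nu+\sum_{j=0}^{2N-1}\Big(\int\xi_d^j\,(\partial_{\xi_d}p)v\cdot v\,d\nu\Big)^2 .
\end{equation}
The last sum penalizes energy flux across the boundary. In both cases, a \emph{path} of duration $T$ consists of a piecewise constant family of states $\nu(t)$ and a continuous curve satisfying $\dot\rho=H_{p_{\nu(t)}}(\rho)$ on $[0,T]$. Here $H_f=\{f,\cdot\}=\partial_\xi f\cdot\partial_x-\partial_xf\cdot\partial_\xi$. The \emph{cost} of the path is $\int_0^Tq_{\nu(t)}(\rho(t))\,dt$.

\begin{defn}
Let $k\ge0$ be an integer. The pair $(A,C)$ is \emph{of type $k$} if the following hold.
\begin{enumerate}
\item There is $c_0>0$ such that every interior path of duration $T\le c_0$ costs at least $c_0T^{2k+1}$.
\item Every boundary point has a chart in which, for each $L$, the gliding paths obey the same bound, with $c_0$ depending on the chart and on $L$.
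\end{enumerate}
\end{defn}

Thus a ray may meet the undamped set, but it must leave it at a finite order. The absence of undamped points gives type $0$. Our results are the following.

\begin{thm}\label{crit}
Assume that $(A,C)$ is of type $k$.

(i) Let $\theta\in(0,1)$ and $s=\sigma/(400(k+1)^2)$. Then $R_\theta(\lambda)=O(\lambda^{-s})$ as $\lambda\to\infty$, so that the semigroup is of Gevrey class $\delta$ for every $\delta>1/s$.

(ii) Assume further that $A$ has no undamped eigenfunction. For $\theta\in[0,1]$, the semigroup is exponentially stable. For $\theta\in[-1,0)$, there is $K_0>0$ with
$$\|S_\theta(t)Z\|_{\cH}\le K_0(1+t)^{1/(2\theta)}\|Z\|_{D(\cA_\theta)},\qquad t\ge0,\ Z\in D(\cA_\theta),$$
and the exponent cannot be improved.
\end{thm}

The next theorem is our main result.

\begin{thm}\label{gen}
Consider either of the following families of systems with a scalar damping $Cu=c\cdot u$, endowed with the $C^\infty$ topology of the coefficients.
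\begin{itemize}
\item[(I)] The vector $c=(1,\dots,1)$ is fixed, and $A$ ranges over all coercive operators \eqref{defA}.
\item[(II)] $\Omega$ is a bounded domain, $N=d\in\{2,3\}$, and $Au=-\dv(\mathsf E(x)\nabla^{\rm sym}u)$. Here $\mathsf E$ ranges over the smooth positive definite elasticity tensors, and $c$ over the smooth nowhere vanishing vector fields on $\overline\Omega$.
\end{itemize}
There are an integer $k$, depending only on $d$ and $N$, and a dense $G_\delta$ subset of the family on which the following hold.

(i) The pair $(A,C)$ is of type $k$, and $A$ has no undamped eigenfunction. Hence all conclusions of Theorem \ref{crit} hold. Type $k$, and with it the Gevrey regularity, even holds on an open dense subset.

(ii) For every continuous function $\alpha\ge0$ on $\overline\Omega$, the system
$$u_{tt}+Au+\alpha(x)(c\cdot u_t)c=0$$
is exponentially stable if and only if the system $u_{tt}+Au+\alpha(x)u_t=0$ is.
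\end{thm}

When the boundary plays no role, we obtain the exact exponent. Suppose that $C$ has rank $m$ everywhere, and let $\Pi(x)$ be the orthogonal projection onto $\ker C(x)$. Set $p^\theta=p$ if $\theta\le1/2$, and $p^\theta=\Pi p\Pi$ if $\theta>1/2$. An undamped point $\rho_0\in T^*\Omega$ is \emph{regular} if $1$ is a simple eigenvalue of $p^\theta(\rho_0)$. This eigenvalue then continues to a smooth eigenvalue $\varpi(\rho)$, with real unit eigenvector $v(\rho)$. Define $k(\rho_0)\in\{1,2,\dots,\infty\}$ as the order of vanishing at $\rho_0$ of
\begin{equation}\label{ell}
\ell(\rho)=\big((p(\rho)-1)v(\rho),\,C(x)v(\rho)\big)
\end{equation}
along the integral curve of $H_\varpi$ through $\rho_0$.

\begin{thm}\label{sharp}
Let $\theta\in(0,1)$. In (ii) and (iii), assume that $C$ has rank $m$ everywhere.

(i) If $(A,C)$ is of type $k$ and no undamped point lies over $\partial\Omega$, then $R_\theta(\lambda)=O(\lambda^{-\sigma/(2k+1)})$ as $\lambda\to\infty$.

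(ii) If some regular undamped point has $k(\rho_0)\ge k\ge1$, then $\liminf_{\lambda\to\infty}\lambda^{\sigma/(2k+1)}R_\theta(\lambda)>0$.

(iii) Suppose that undamped points exist, and that all of them are interior and regular. Set $k=\sup k(\rho_0)$. If $k<\infty$, then $k$ is the least type of $(A,C)$, and
$$R_\theta(\lambda)\asymp\lambda^{-2\min(\theta,1-\theta)/(2k+1)}\quad\text{as }\lambda\to\infty .$$
If $k=\infty$, no estimate $R_\theta(\lambda)=O(\lambda^{-s})$ with $s>0$ holds.
\end{thm}

\begin{rem}
Some systems must be excluded in Theorem \ref{gen}, as \eqref{ast} with $a=b$ shows. For bounded dampings, exponential stability is equivalent to exact controllability \cite{Ha}. Part (ii) therefore also says that one internal control can replace $N$ of them, in the energy space and without loss of derivatives.
\end{rem}

\begin{rem}
The exponents $1/(2k+1)$ are those of the scalar subelliptic estimates of Dencker, Sj\"ostrand and Zworski \cite{DSZ}. The closest earlier result to Theorem \ref{sharp} is Dencker's extension of these estimates to systems without boundary \cite{De}. It requires an ``approximation property'', which forces the limit bicharacteristics at a multiple point to be parallel. We make no such assumption. Stabilization and control through polarization are studied in \cite{BL,CLW}, for characteristics of constant multiplicity.

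Several of our tools are classical. Scalar multipliers and generalized bicharacteristics for symmetric systems go back to Ivrii \cite{Iv}, and the treatment of gliding rays to Melrose and Sj\"ostrand \cite{MS}. Lemma \ref{esc} is a dynamic programming argument. The jet count in Section 4 is in the spirit of \cite{CJT}, and the chain of ideals used there recalls Kohn's algorithm \cite{Ko}.
\end{rem}

\begin{rem}
The exponent in Theorem \ref{crit} is not meant to be optimal, and the best one remains unknown when undamped points reach the boundary. We do not claim that finite type is necessary outside the setting of Theorem \ref{sharp}(iii). Genericity in family (I) refers to all symmetric systems, not to the subfamily of diagonal ones.
\end{rem}

\section{Some technical lemmas}

Throughout, $h=1/\lambda\in(0,1]$. We write $\|u\|_1^2=\|u\|^2+\|h\nabla u\|^2$, and $\|\cdot\|_{-1}$ for the dual norm. The norms $\|\cdot\|_{H^\theta}$ are the usual ones on $\R^d$ and do not involve $h$. Constants implicit in $\lesssim$ and $O(\cdot)$ are independent of $h$ and of the parameters $T,r,\mu,E$ used below. In symbol estimates they may depend on the order of differentiation.

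\begin{lem}[\cite{Ta,Pa,Hu,Pr,BT}]\label{semi}
Let $\cA$ generate a contraction semigroup on a Hilbert space, and set $R(\lambda)=\|(i\lambda-\cA)^{-1}\|$.

(a) Suppose $R(\lambda)=O(|\lambda|^{-s})$ as $|\lambda|\to\infty$. If $0<s<1$, the semigroup is of Gevrey class $\delta$ for $t>0$, for every $\delta>1/s$. If $s=1$, it is analytic.

(b) The semigroup is exponentially stable if and only if $i\R\subset\rho(\cA)$ and $R$ is bounded.

(c) If $i\R\subset\rho(\cA)$ and $s>0$, then $\|e^{t\cA}\cA^{-1}\|=O(t^{-1/s})$ if and only if $R(\lambda)=O(|\lambda|^s)$.
\end{lem}

\begin{lem}[{\cite[Theorem 2.6.6]{BCR}}]\label{loj}
Let $f,g$ be continuous semialgebraic functions on a locally closed semialgebraic set, with $f^{-1}(0)\subset g^{-1}(0)$. Then $g^n=f\tilde g$ for some integer $n\ge1$ and some continuous function $\tilde g$.
\end{lem}

\begin{lem}\label{red}
Let $B:V\to V'$ be bounded and nonnegative. Let $\cA$ be the generator associated with $u_{tt}+Au+Bu_t=0$. Set $R=\|(i\lambda-\cA)^{-1}\|$ and $\cP_h=h^2A-1+ihB$.

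(a) One has $i\lambda\in\rho(\cA)$ unless $h^2Au=u$ and $Bu=0$ for some $u\ne0$. If $i\lambda\in\rho(\cA)$, then
$$h+R\asymp h\big(1+\|\cP_h^{-1}\|_{-1\to1}\big).$$

(b) Let $B=C^T\Lambda^{2\theta}C$ and $R<\infty$. If $u\in V$, $\|u\|=1$ and $(h^2A-1)u=f+C^Tg$, then
$$1\le Rh^{-1}\|f\|+R^{1/2}\big(h^{-1}\|\Lambda^{-\theta}g\|+\|\Lambda^\theta Cu\|\big).$$
\end{lem}

\begin{proof}
The equation $(i\lambda-\cA)(y,u)=(f_1,f_2)$ is equivalent to
$$y=-ih(u+f_1),\qquad \cP_hu=ihf_2-h^2Af_1 .$$
The operator $\cP_h$ is a compact perturbation of a coercive one, so it is invertible when it is injective. Its kernel is found by taking the imaginary part of $\langle\cP_hu,u\rangle$. The right side of the second equation has $\|\cdot\|_{-1}$ norm $O(h\|(f_1,f_2)\|_\cH)$, which gives the upper bound for $R$. Conversely, any $f\in V'$ is such a right side, with $(f_1,f_2)=(-z,z/ih)$ and $z=(h^2A+1)^{-1}f$. This pair has norm $O(\|f\|_{-1}/h)$. Since $\|u\|_1\lesssim\|u\|+\|\cP_hu\|_{-1}$, part (a) follows.

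Taking $f_1=0$ shows that $\|\cP_h^{-1}\|_{\mathcal L(H)}\le R/h$. Thus $y=(\cP_h^*)^{-1}u$ satisfies $\|y\|\le R/h$ and $h\|\Lambda^\theta Cy\|^2\le\|y\|$. Part (b) follows from
$$1=\langle\cP_hu,y\rangle=\langle f,y\rangle+\langle g,Cy\rangle+ih\langle\Lambda^\theta Cu,\Lambda^\theta Cy\rangle .$$
\end{proof}

The next lemma turns a lower bound for the cost into a multiplier. Its multipliers are real scalar functions satisfying
\begin{equation}\label{symb}
|\partial^\beta a|\lesssim Tr^{-|\beta|}\quad\text{for all multi-indices }\beta .
\end{equation}

\begin{lem}\label{esc}
Let $(X_\nu,q_\nu)_\nu$ be a family of vector fields and nonnegative functions on $\R^n$, bounded in $C^2$. Define paths and costs as above, with $X_\nu$ in place of $H_{p_\nu}$. Let $U$ be open, $0<r\le1$, and $T$ small, depending only on the $C^2$ bounds. Suppose that every path of duration $T$ starting in $U$ costs at least $Tr^2$. Then there is a function $a$ satisfying \eqref{symb} such that
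$$X_\nu a\ge1-4r^{-2}q_\nu\quad\text{for all }\nu$$
at all points at distance more than $r$ from $\R^n\setminus U$.
\end{lem}

\begin{proof}
Let $a^0(\rho)$ be the infimum of $\int_0^\tau(r^{-2}q_{\nu(t)}(\rho(t))-1)\,dt$ over all paths starting at $\rho$ of duration $\tau\in[0,T]$. Then $-T\le a^0\le0$. As an infimum of uniformly Lipschitz functions, $a^0$ is Lipschitz.

Let $\rho\in U$, and let $\rho_t$ be the integral curve of $X_\nu$ from $\rho$. For small $\eps$,
$$a^0(\rho)\le\int_0^\eps(r^{-2}q_\nu(\rho_t)-1)\,dt+a^0(\rho_\eps).$$
To see this, follow $\rho_t$ up to time $\eps$, and then any competitor for $a^0(\rho_\eps)$. If the total duration exceeds $T$, discard the final piece of duration $T$. That piece starts in $U$, so its contribution is nonnegative.

Hence $X_\nu a^0\ge1-r^{-2}q_\nu$ almost everywhere in $U$. Let $\phi\ge0$ be a standard mollifier of radius $\eps_0r$. Integration by parts gives $|X_\nu(a^0*\phi)-(X_\nu a^0)*\phi|\lesssim\|a^0\|_\infty\le T$. The functions $\sqrt{q_\nu}$ are uniformly Lipschitz, so $q_\nu*\phi\le2q_\nu+O(\eps_0^2r^2)$. For a small fixed $\eps_0$, the function $a=2a^0*\phi$ has the required properties.
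\end{proof}

The last two lemmas are set on $\R^d$. We assume there that $p=\sum p^{jl}(x)\xi_j\xi_l\ge c_0|\xi|^2$, with real symmetric matrices $p^{jl}=p^{lj}$, and that $p^{jl}$ and $C$ are bounded with all their derivatives. We set $P=-h^2\sum\partial_jp^{jl}\partial_l$. Elements of $H^1_0(\R^d_+)$ are extended by zero.

\begin{lem}\label{ext}
Let $h$ be small, and let $w\in H^1_0(\R^d_+)$ satisfy $\|w\|_1\lesssim1$. Suppose that $|\langle(P-1)w,\varphi\rangle|\lesssim\eps\|\varphi\|_1$ for all $\varphi\in H^1_0(\R^d_+)$, where $\eps\le1$. Then, on the whole space, $\|(P-1)w\|_{-1}\lesssim(h+\eps)^{1/2}$.
\end{lem}

\begin{proof}
By G\aa rding's inequality, there is $y\in H^1_0(\R^d_+)$ with $(P+1)y=(P-1)w$ in $\R^d_+$ and $\|y\|_1\lesssim\eps$. Then $z=w-y$ solves $(P-1)z=2y$ in $\R^d_+$, so $z\in H^2(\R^d_+)$. Multiplying by $\partial_d\bar z$ gives the Rellich estimate
$$\|h\partial_dz\|^2_{L^2(x_d=0)}\lesssim\|z\|_1^2+\|y\|\,\|\partial_dz\|\lesssim1+\eps/h .$$
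On $\R^d$ we have $(P-1)z=2y-h^2p^{dd}\partial_dz|_{x_d=0}\otimes\delta_{x_d=0}$. The trace inequality $\|\varphi\|_{L^2(x_d=0)}\lesssim h^{-1/2}\|\varphi\|_1$ bounds the last term by $O((h+\eps)^{1/2})$. Finally, $\|(P-1)y\|_{-1}\lesssim\eps$.
\end{proof}

We denote by $a^w$ the semiclassical Weyl quantization and by $\hat a$ the anti-Wick quantization \cite{Le,Zw}. Thus $\hat a=\mathcal T^*a\mathcal T=(a*G_h)^w$, where $\mathcal T:L^2(\R^d)\to L^2(\R^{2d})$ is the isometric Gaussian wave packet transform and $G_h(\rho)=(\pi h)^{-d}e^{-|\rho|^2/h}$.

Suppose that $a$ satisfies \eqref{symb} with $r\gtrsim h^{1/2}$. By the Calder\'on--Vaillancourt theorem, $a^w$ and $\hat a$ are $O(T)$, and $\hat a-a^w=O(hTr^{-2})$. Their commutators with $h\partial_j$, $p^{jl}$ and $C$ are $O(hT/r)$. These bounds hold for both norms $\|\cdot\|$ and $\|\cdot\|_1$.

Fix a real $\psi\in C_c^\infty(\R^d\setminus\{0\})$, equal to $1$ near an annulus outside of which $p\le1/2$ or $p\ge2$.

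\begin{lem}\label{com}
Let $w$ be supported in a fixed compact set $K$, with $\|w\|_1\lesssim1$. Set $w_0=\psi(hD)w$, and suppose that
\begin{equation}\label{del}
\|(P-1)w\|_{-1}+\|Cw_0\|+h^{1/2}\lesssim\delta .
\end{equation}
Let $a$ satisfy \eqref{symb}, with $h^{1/2}\lesssim r\le1$. Suppose that, for a fixed constant $K_0$,
\begin{equation}\label{pos}
\{p,a\}(\rho)v\cdot v\ge1-K_0r^{-2}q(\rho,v)\quad\text{for all }v\in S^{N-1}
\end{equation}
whenever $\rho$ is within distance $h^{1/4}$ of $K\times\supp\psi$. Then $\|w-w_0\|_1\lesssim\delta$, and
$$\|w\|_1^2\lesssim h^{-1}|\langle[P,\hat a]w_0,w_0\rangle|+r^{-2}\delta^2+T .$$
\end{lem}

\begin{proof}
The first claim is the elliptic estimate on the support of $1-\psi$. Also $\|(P-1)w_0\|\lesssim\delta$ and $\|w_0\|_1\lesssim\|w_0\|$. Since $w_0$ is localized in frequency, we may modify $p$ for large $\xi$ so that it is bounded with all its derivatives.

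As $a$ is scalar, the Weyl calculus gives $\frac ih[P,\hat a]=\{p,a*G_h\}^w+O(hTr^{-2})$. Moreover,
$$\{p,a*G_h\}(\rho)-(\{p,a\}*G_h)(\rho)=\int\big(H_p(\rho)-H_p(\rho-\rho')\big)\cdot\nabla a(\rho-\rho')\,G_h(\rho')\,d\rho' ,$$
and the derivatives of order $\beta$ of this function are $O(h^{1/2}Tr^{-1-|\beta|})$. With $W=\mathcal Tw_0$, it follows that
$$\frac ih\langle[P,\hat a]w_0,w_0\rangle=\int\{p,a\}W\cdot\overline W\,d\rho+O(T).$$
The function $W$ is $O(h^\infty)$ in $L^2$ outside the set where \eqref{pos} is assumed. The matrices in \eqref{pos} are real and symmetric, so that inequality extends to complex unit vectors. The last integral is therefore at least
$$\|w_0\|^2-K_0r^{-2}\int q(\rho,W(\rho))\,d\rho-O(h^\infty).$$
To conclude, note that $\int q(\rho,W)\,d\rho=\|(P-1)w_0\|^2+\|Cw_0\|^2+O(h)\lesssim\delta^2$.
\end{proof}

\section{Proof of Theorem \ref{crit}}

The proof has four parts. We construct a multiplier adapted to the boundary, derive from it one basic estimate, and then deduce the regularity and the decay.

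Fix a finite smooth partition of unity on $\overline\Omega$. Each of its members $\chi$ is supported in a small compact set $K\subset\{x_d\ge0\}$, well inside a chart. We extend $p$ and $C$ from a neighbourhood of $K$ to $\R^d$, as in Section 2. Let $\cK\subset\{|\xi|\le L\}$ be a small compact neighbourhood of $K\times\supp\psi$. When applying Lemma \ref{esc}, we cut off $p_\nu$ and $q_\nu$ outside a larger compact set.

\medskip\noindent
{\bf Part 1: A multiplier adapted to the boundary.} Set $M=20(k+1)^2$ and $r=T^M$, with $T$ small. We claim that there is a function
\begin{equation}\label{mult}
a=a_0(x',\xi')+x_d\,b(x,\xi)
\end{equation}
satisfying \eqref{pos} on $\cK\cap\{x_d\ge-r\}$, such that $a_0$, $x_db$ and $rb$ satisfy \eqref{symb}. The functions $a_0$ and $b$ are supported in fixed compact subsets of $\R^{2d-2}$ and $\R^{2d}$. This last property is obtained at the end by fixed cutoffs.

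In an interior chart we may assume that $\cK\subset\{x_d\ge1\}$, and Lemma \ref{esc} gives the claim with $a_0=0$. Consider now a boundary chart.

\smallskip\noindent
{\bf Step 1: The boundary layer.} Let $r_0=T^{k+1}$. Lemma \ref{esc}, applied to gliding paths, gives $\tilde a_0(x',\xi')$ with $|\partial^\beta\tilde a_0|\lesssim Tr_0^{-|\beta|}$ and
$$H_{p_\nu}\tilde a_0+4r_0^{-2}q_\nu\ge1$$
near the projection of $\cK$. Fix $(x',\xi')$ there. For $\mathsf b\in\R^{2N}$, consider at $x_d=0$ the function
$$I(\mathsf b,\xi_d,v)=\{p,\tilde a_0\}v\cdot v+\sum_{j=0}^{2N-1}\mathsf b_j\xi_d^j\,(\partial_{\xi_d}p)v\cdot v+4r_0^{-2}q .$$
By \eqref{glide}, for each gliding state $\nu$ we have $\int I\,d\nu\ge1$ for the choice $\mathsf b_j=4r_0^{-2}\int\xi_d^j(\partial_{\xi_d}p)v\cdot v\,d\nu$, which is $O(r_0^{-2})$. The integral $\int I\,d\nu$ is affine in $\nu$ and in $\mathsf b$. The minimax theorem therefore provides a single $\mathsf b=O(r_0^{-2})$ such that $I\ge1$ for all $|\xi_d|\le L$ and $v\in S^{N-1}$.

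For this $\mathsf b$, the function $I$ is Lipschitz in $(x',\xi')$ with constant $O(r_0^{-2})$. We patch these vectors with a partition of unity at scale $r_0^3$. This gives $b_1=\sum\mathsf b_j(x',\xi')\xi_d^j$, with $|\partial^\beta b_1|\lesssim r_0^{-2-3|\beta|}$, for which $I\ge1-O(r_0)$.

Let $\eta=r_0^6$, and let $\zeta\in C_c^\infty(\R)$ be equal to $1$ near $[-2,2]$. Set $a_1=\tilde a_0+x_d\zeta(x_d/\eta)b_1$. Since $\{p,x_db_1\}=b_1\partial_{\xi_d}p+x_d\{p,b_1\}$, we have on $\cK$
\begin{equation}\label{a1}
\{p,a_1\}=O(r_0^{-2}),\qquad \{p,a_1\}v\cdot v\ge1-O(r_0)-4r_0^{-2}q\quad\text{if }|x_d|\le2\eta .
\end{equation}

\smallskip\noindent
{\bf Step 2: The rest of the chart.} Let $T_2=r_0^{10}$ and $r_2=T_2^{k+1}$. A path of duration $T_2$ starting near $\cK$, in $\{x_d>\eta/2\}$, stays in $T^*\Omega$. So Lemma \ref{esc} gives $a_2$ with $|\partial^\beta a_2|\lesssim T_2r_2^{-|\beta|}$ and
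$$\{p,a_2\}v\cdot v\ge1-4r_2^{-2}q\quad\text{on }\cK\cap\{x_d\ge\eta\}.$$
Choose a smooth function $\vartheta$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
$$a=2\big(a_1+r_0^{-3}\vartheta(x_d/\eta)a_2\big).$$
The derivative of $\vartheta$ contributes $O(r_0^{-3}T_2/\eta)=O(r_0)$ to $\{p,a\}$. For $|x_d|\le2\eta$ we use the second estimate in \eqref{a1}. For $x_d\ge2\eta$, the gain $r_0^{-3}$ dominates $\{p,a_1\}$. Since $r=r_2^2$, we obtain \eqref{pos} on $\cK\cap\{x_d\ge-2\eta\}$. The function $a$ has the form \eqref{mult}, with $a_0=2\tilde a_0$ and
$$|\partial^\beta b|\lesssim r_0^{-2}r_2^{-|\beta|},\qquad |\partial^\beta(x_db)|\lesssim r_0^4r_2^{-|\beta|}.$$
This proves the claim.

\medskip\noindent
{\bf Part 2: The basic estimate.} Let $\theta\in[0,1]$ and $\mu\ge1$. Suppose that $u\in V$ satisfies
\begin{equation}\label{hyp}
\|u\|_1\lesssim1,\qquad\|\cP_hu\|_{-1}\lesssim h\mu,\qquad\|\Lambda^\theta Cu\|\le E,
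\end{equation}
and set
\begin{equation}\label{delta}
\delta=(h\mu+h^{1-\theta}E)^{1/2}+h^\theta E .
\end{equation}
We shall prove that, if $T$ is small, $r=T^M\ge h^{1/4}$ and $\delta\le1$, then
\begin{equation}\label{basic}
\|u\|_1^2\lesssim T(\mu+E^2)+r^{-2}(1+E)\delta .
\end{equation}

It suffices to bound $w=\chi u$, written in its chart. The commutator with $\chi$, the lower order terms and the Jacobian produce errors $O(h)$ in the equation. Hence
\begin{equation}\label{weak}
\|Cw\|_{H^\theta}\lesssim E,\qquad|\langle(P-1)w,\varphi\rangle|\lesssim h\mu\|\varphi\|_1+hE\|C\varphi\|_{H^\theta}\quad\text{for }\varphi\in H^1_0(\R^d_+).
\end{equation}
Here we used the standard fact that, on $H^1_0(\Omega)$, the norm $\|\Lambda^\theta\cdot\|$ is equivalent to the $H^\theta$ norm of the extension by zero.

Since $\psi$ vanishes near the origin,
\begin{equation}\label{Cw}
\|Cw_0\|\lesssim h^\theta E+h .
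\end{equation}
Since $\|C\varphi\|_{H^\theta}\lesssim h^{-\theta}\|\varphi\|_1$, Lemma \ref{ext} shows that \eqref{del} holds. We apply Lemma \ref{com} with the multiplier \eqref{mult}. The form $h^{-1}\langle[P,\hat a]\cdot,\cdot\rangle$ is $O(T/r)$ for the norm $\|\cdot\|_1$, so we may replace $w_0$ by $w$ in it at a cost $O(\delta/r)$. Thus
\begin{equation}\label{b1}
\|w\|_1^2\lesssim h^{-1}|\langle(P-1)w,\hat aw\rangle|+r^{-2}\delta+T,\qquad\|Cw\|\lesssim\delta .
\end{equation}

Next we replace $\hat aw$ by an admissible test function. For the norm $\|\cdot\|_1$,
$$\hat a=a_0^w+x_db^w+O(hTr^{-2}).$$
Introduce the operator
$$\cM=a_0^w+\mathbf 1_{\{x_d>0\}}x_db^w .$$
As $a_0^w$ is tangential, $\cM w\in H^1_0(\R^d_+)$. The function $\mathbf 1_{\{x_d<0\}}x_db^ww$ belongs to $H^1_0(\{x_d<0\})$, so it is annihilated by $(P-1)w$. Together with \eqref{del}, this gives
\begin{equation}\label{b2}
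h^{-1}|\langle(P-1)w,\hat aw-\cM w\rangle|\lesssim r^{-2}\delta .
\end{equation}

On functions with zero trace, multiplication by $\mathbf 1_{\{x_d>0\}}$ commutes with first order derivatives. Hence $\cM=O(T)$ for both $\|\cdot\|$ and $\|\cdot\|_1$. Likewise $[\partial_j,\cM]=O(r^{-2})$ on $L^2$, and $[C,\cM]=O(hr^{-2})$ for $\|\cdot\|_1$. In particular, $\cM$ is $O(T)$ for the norm $\|\nabla y\|+T^{-1}r^{-2}\|y\|$. Interpolation with $L^2$ yields
$$\|\cM y\|_{H^\theta}\lesssim T\|y\|_{H^\theta}+r^{-2}\|y\| .$$
Taking $y=Cw$, we find $\|C\cM w\|_{H^\theta}\lesssim TE+r^{-2}(\delta+h^{1-\theta})$. Now use \eqref{weak} with $\varphi=\cM w$, and note that $h^{1-\theta}E\le\delta^2\le\delta$. We get
$$h^{-1}|\langle(P-1)w,\cM w\rangle|\lesssim T\mu+TE^2+r^{-2}(1+E)\delta .$$
With \eqref{b1} and \eqref{b2}, this proves \eqref{basic}.

We record a consequence. Take $\theta=0$ and $\mu=1$, and let first $h\to0$, then $T\to0$. We obtain, for any sequence $h\to0$,
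\begin{equation}\label{obs}
\|u_h\|_1\lesssim1,\quad\|(h^2A-1)u_h\|_{-1}=O(h),\quad\|Cu_h\|\to0\quad\Longrightarrow\quad\|u_h\|_1\to0 .
\end{equation}

\medskip\noindent
{\bf Part 3: Gevrey regularity.} Taking the imaginary part of $\langle\cP_hu,u\rangle$ gives the dissipativity estimate
\begin{equation}\label{diss}
h\|\Lambda^\theta Cu\|^2\le\|\cP_hu\|_{-1}\|u\|_1 .
\end{equation}
Let $\theta\in(0,1)$, so that $s=\sigma/(20M)$. Suppose that $\|u\|_1=1$ and $\|\cP_hu\|_{-1}\le h^{1-s}$. Then \eqref{hyp} holds with $\mu=E^2=h^{-s}$, and $\delta\lesssim h^{\sigma/4-s/2}$. Choose $T=h^{2s}$, so that $r=h^{\sigma/10}\ge h^{1/4}$. Estimate \eqref{basic} becomes
$$1\lesssim h^s+h^{\sigma/20-s},$$
which is false for small $h$. Hence $\|\cP_h^{-1}\|_{-1\to1}\le h^{s-1}$ for small $h$. Part (i) follows from Lemmas \ref{red} and \ref{semi}.

\medskip\noindent
{\bf Part 4: Decay estimates.} In the absence of undamped eigenfunctions, $i\R\subset\rho(\cA_\theta)$ by Lemma \ref{red}.

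Let $\theta\in[0,1]$. If $R_\theta$ were unbounded, there would be a sequence $h\to0$ with $\|u_h\|_1=1$ and $\|\cP_hu_h\|_{-1}=o(h)$. By \eqref{diss}, \eqref{hyp} would hold with $\mu=1$ and $E\to0$, so that $\delta\to0$. Then \eqref{basic} would give $1\lesssim T$ for every small $T$, which is absurd.

Let $\theta\in[-1,0)$. If $R_\theta(\lambda)$ were not $O(\lambda^{-2\theta})$, there would be a sequence with $\|u_h\|_1=1$ and $\|\cP_hu_h\|_{-1}=o(h^{1-2\theta})$. Then $\|\Lambda^\theta Cu_h\|=o(h^{-\theta})$, and
$$\|Cu_h\|^{1-\theta}\le\|\Lambda^\theta Cu_h\|\,\|\Lambda Cu_h\|^{-\theta}\to0 .$$
This contradicts \eqref{obs}. Lemma \ref{semi} now gives both decay estimates.

For the optimality, let $u$ be a normalized eigenfunction, with $h^2Au=u$. Then $\|\Lambda^{-1}Cu\|\lesssim h^2\|Au\|_{V'}\lesssim h$. By interpolation, $\|\Lambda^\theta Cu\|\lesssim h^{-\theta}$. Lemma \ref{red}(b), with $f=g=0$, gives $R_\theta(\lambda)\gtrsim\lambda^{-2\theta}$ whenever $\lambda^2$ is a large eigenvalue of $A$. By Lemma \ref{semi}(c), the exponent is optimal. \qed

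\section{Proof of Theorem \ref{gen}}

The proof has three parts, devoted to the finite type condition, the eigenfunctions, and the localized damping. We use freely the basic facts on dimension, stratification and selection for semialgebraic sets \cite{BCR}.

\medskip\noindent
{\bf Part 1: Finite type is generic.} We treat interior and gliding paths together. Let $n=d$ in the first case and $n=d-1$ in the second. Denote the phase variables $(x,\xi)$, or $(x',\xi')$, by $(y,\eta)\in\R^n\times\R^n$.

Let $\cS$ be the vector space spanned by the constant coefficient principal symbols of the family. Set $\cE=\cS$ in case (I), and $\cE=\cS\times\R^N$ in case (II). Let $\cE^0\subset\cE$ be the open set where the symbol $p$ is positive definite and $c\ne0$. The coefficients of the system define a smooth map $y\mapsto\mathbf e(y)\in\cE^0$.

For gliding paths in case (II), this requires a suitable chart. Use arclength on $\partial\Omega$ if $d=2$, and isothermal coordinates if $d=3$. After rescaling the normal coordinate, the differential of the chart at $x_d=0$ is a positive multiple of an orthogonal matrix $Q(y)$. We set $\mathbf e=(Q^TpQ,Q^Tc)$. Its first component is the symbol of a rotated and rescaled elasticity tensor, so $\mathbf e\in\cE^0$. We transport states by $v\mapsto Q^Tv$. This preserves the cost. It changes $(\partial_yp)v\cdot v$ by $2(p-1)v\cdot(\partial_yQ)Q^Tv$, which is $O(\sqrt q)$.

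Now regard $p_\nu$ and $q_\nu$ as polynomials in $(e,\eta)\in\cE\times\R^n$, and set
$$\kappa=\partial_ep_\nu\in\cE^*,\qquad\omega=\partial_\eta p_\nu\in\R^n .$$
In all cases, paths satisfy
\begin{equation}\label{path}
\dot y=\omega,\qquad\dot\eta=-\kappa(\partial_y\mathbf e)+O(\sqrt{q_\nu})
\end{equation}
as long as $\eta$ is bounded. Let $\Gamma$ be the set of all $(e,\eta,\kappa,\omega)$ with $e\in\cE^0$ that come from a state with $q_\nu(e,\eta)=0$.

\smallskip\noindent
{\bf Step 1.} \emph{The set $\Gamma$ is semialgebraic, $\kappa\ne0$ and $\omega\ne0$ on $\Gamma$, and}
\begin{equation}\label{dim}
\dim\Gamma\le\dim\cE+n-2 .
\end{equation}

Consider a gliding state with $q_\nu=0$. The variable $\xi_d$ takes at most $2N$ values $\tau_i$, namely the real roots of $\det(p(\eta,\cdot)-1)$. Set $\xi^i=(\eta,\tau_i)$ and $\varrho_i=\int_{\xi_d=\tau_i}vv^T\,d\nu$. Since Vandermonde matrices are invertible, the condition $q_\nu=0$ means that
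\begin{equation}\label{fam}
\varrho_i\ge0,\qquad(p(\xi^i)-1)\varrho_i=0,\qquad\tr\big(\partial_{\xi_d}p(\xi^i)\varrho_i\big)=0,
\end{equation}
together with $\sum\tr\varrho_i=1$ and $\varrho_ic=0$. Conversely, every such family comes from a state. In the interior case there is a single pair $(\xi^1,\varrho_1)$, with $\xi^1=\eta$, and the last condition in \eqref{fam} is absent. In both cases,
$$\kappa(\tilde p)=\sum_i\tr\big(\tilde p(\xi^i)\varrho_i\big)\quad(\tilde p\in\cS),\qquad\omega=\sum_i\tr\big(\partial_\eta p(\xi^i)\varrho_i\big).$$
So $\Gamma$ is semialgebraic. On $\Gamma$ we have $\kappa(p)=1$, and Euler's identity gives $\eta\cdot\omega=2$.

Let $\Gamma_0\subset T^*(\cS\times\R^n)$ be the set of all $(p,\eta,\kappa,\omega)$ obtained from families of at most $2N$ pairs satisfying \eqref{fam} only. Take a smooth curve of such families, and differentiate $(p(\xi^i)-1)\varrho_i=0$. Multiply on the left by the orthogonal projection onto the range of $\varrho_i$, and take the trace. This gives $\tr\big(\frac d{dt}[p(\xi^i)]\varrho_i\big)=0$. The term containing $\dot\tau_i$ vanishes by \eqref{fam}. Summing over $i$, we obtain
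$$\kappa(\dot p)+\omega\cdot\dot\eta=0 .$$
On some cell of $\Gamma_0$ of maximal dimension, the family can be selected smoothly. The Liouville form thus vanishes on that cell, which is therefore isotropic. Hence $\dim\Gamma_0\le\dim\cS+n$. Since $\Gamma_0$ is conic, its slice $\{\kappa(p)=1\}$ has dimension at most $\dim\cS+n-1$.

It remains to use the damping. The space $\cS$ contains the symbol $\mathsf s_c(\xi)=|\xi|^2cc^T$ in case (I). In case (II), it contains $\mathsf s_c(\xi)=(c\cdot\xi)^2cc^T$, the symbol of the tensor $c^{\otimes4}$. At each point of the slice, $c\mapsto\kappa(\mathsf s_c)$ is a nonzero polynomial, because $\xi^i\ne0$ whenever $\varrho_i\ne0$. It vanishes at $c$ if $\varrho_ic=0$ for all $i$. So, when $c$ ranges over $\R^N\setminus\{0\}$, the total dimension is at most
$$(\dim\cS+n-1)+(N-1).$$
This is \eqref{dim} in case (II). In case (I), the fibres over the various $c$ are isomorphic, by rotation and scaling. Each of them therefore has dimension at most $\dim\cS+n-2$.

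\smallskip\noindent
{\bf Step 2: A chain of algebraic sets.} Let $J^j$ be the space of pairs $z=(\eta,\mathbf j)$, where $\mathbf j$ is the Taylor polynomial of degree $j$ of a map $\R^n\to\cE$. Functions on $J^j$ are also regarded as functions on $J^{j+1}$. For a polynomial $F$ on $J^j$, let $\cD_{\kappa,\omega}F$ be its derivative along $\dot y=\omega$, $\dot\eta=-\kappa(\partial_y\mathbf e)$. It is a polynomial on $J^{j+1}$, and it is linear in $(\kappa,\omega)$.

Set $Y_0=J^0$. Given a real algebraic set $Y_j\subset J^j$, let $F_j$ be a vector of generators of its ideal, with $F_0=0$. Define $Y_{j+1}$ as the Zariski closure of
$$\Sigma_{j+1}=\{z\in J^{j+1};\ F_j(z)=0\text{ and }\cD_{\kappa,\omega}F_j(z)=0\text{ for some }(\kappa,\omega)\text{ with }(e,\eta,\kappa,\omega)\in\Gamma\},$$
where $(e,\eta)$ is the part of $z$ of order zero. \emph{We claim that, if $Y_j$ is not empty, then $Y_{j+1}$ has strictly larger codimension than $Y_j$.}

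Let $\gamma$ be the codimension of $Y_j$, and suppose that the claim fails. Then $\Sigma_{j+1}$ contains a nonempty open subset $\Sigma$ of $\{F_j=0\}\subset J^{j+1}$ that is a manifold of codimension $\gamma$, and on which $dF_j$ has rank $\gamma$. After shrinking $\Sigma$, we may select $(\kappa,\omega)$ smoothly on $\Sigma$, in such a way that $(e,\eta,\kappa,\omega)$ stays in one smooth stratum $\Gamma'$ of $\Gamma$.

Fix a large integer $l$, and let $\Sigma^l\subset J^l$ be the preimage of $\Sigma$. Take $(\eta_0,\mathbf e)\in\Sigma^l$, where $\mathbf e$ is a polynomial map. Let $z\in J^{j+1}$ consist of $\eta$ and the jet of $\mathbf e$ at $y$, and let $\bar z$ be the point of $\Sigma$ nearest to $z$. For small $t$, solve
$$\dot y=\omega(\bar z),\qquad\dot\eta=-\kappa(\bar z)(\partial_y\mathbf e),\qquad(y,\eta)(0)=(0,\eta_0).$$
Since $\cD_{\kappa(\bar z),\omega(\bar z)}F_j(\bar z)=0$, we have $|\frac d{dt}F_j(z)|\lesssim|z-\bar z|\lesssim|F_j(z)|$. By Gronwall's inequality, $z(t)$ stays in $\Sigma$. We thus obtain a smooth curve $(e,\eta,\kappa,\omega)(t)$ in $\Gamma'$ with
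\begin{equation}\label{aff}
\mathbf e(y(t))=e(t),\qquad\kappa(t)\big(\partial_y\mathbf e(y(t))\big)=-\dot\eta(t),\qquad y(t)=\int_0^t\omega .
\end{equation}

The map sending $(\eta_0,\mathbf e)$ to the $l$-jet at $t=0$ of this curve is smooth. Consider its fibre near a point of maximal rank. By \eqref{dim}, this is a manifold whose codimension in $J^l$ is at most
$$\gamma+(l+1)(\dim\cE+n-2).$$
On this fibre, \eqref{aff} taken modulo $t^l$ is a fixed system of affine equations for $\mathbf e$. Let us count them. As $\omega(0)\ne0$, a change of the variable $y$ turns the curve into $y(t)=(t,0,\dots,0)$, and it acts linearly and invertibly on $l$-jets. The first equation prescribes $\partial_1^i\mathbf e(0)$ for $0\le i<l$. The second prescribes $\kappa(0)(\partial_1^i\partial_{i'}\mathbf e(0))$, for $0\le i<l$ and $2\le i'\le n$, in terms of derivatives of lower order. As $\kappa(0)\ne0$, these are $l(\dim\cE+n-1)$ independent equations. Therefore
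$$l(\dim\cE+n-1)\le\gamma+(l+1)(\dim\cE+n-2).$$
This is false for large $l$, and the claim is proved.

It follows that $Y_{2n+1}$ has codimension at least $2n+1$. Forget the variable $\eta$, and take the closure. We obtain a closed semialgebraic set $Y$ of $(2n+1)$-jets, of codimension at least $n+1$. By Thom's transversality theorem, the maps $\mathbf e$ whose jets avoid $Y$ over a given compact set form an open dense set.

We impose this condition over $\overline\Omega$ for interior paths, and over the closures of finitely many boundary charts for gliding paths. Every small perturbation of $\mathbf e$ in a boundary chart is induced by a small perturbation of the system. So these conditions define an open dense subset of the family.

\smallskip\noindent
{\bf Step 3: The systems in this subset are of finite type.} Write $\cD_\nu$ for $\cD_{\kappa,\omega}$ when $(\kappa,\omega)$ comes from the state $\nu$. For $z\in J^{j+1}$ with $e\in\cE^0$, and for $L>0$, set
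$$\Phi_j(z,L)=|F_j(z)|+\min_\nu\big(q_\nu(z)+|\cD_\nu F_j(z)|\big),$$
where gliding states are restricted to $|\xi_d|\le L$. Only finitely many moments of $\nu$ occur here. After rescaling $\xi_d$ by $L$, they range over a fixed compact set, which is semialgebraic by Carath\'eodory's theorem. So $\Phi_j$ is continuous and semialgebraic. It vanishes only if $z\in\Sigma_{j+1}$. By Lemma \ref{loj}, there is $\gamma_0\in(0,1]$, depending only on $d$ and $N$, such that
\begin{equation}\label{Loj}
|F_{j+1}|\lesssim\Phi_j^{\gamma_0}\quad\text{on compact sets},\qquad0\le j\le2n .
\end{equation}

Consider a path of small duration $T$. We have $q_\nu\ge1$ for large $\eta$, so we may assume that the path meets a fixed bounded set. It then stays in a slightly larger one. Let $z(t)$ be the associated curve of jets.

Suppose that the cost and $\sup_t|F_j(z(t))|$ are both at most $\eps$, where $0<\eps\le T^2$. Given $t$, take an interval of length $\eps^{1/2}$ in $[0,T]$ that contains $t$. Let $\bar\nu$ be the mean of the states over that interval. Since $q_\nu$ is convex in $\nu$, we have $q_{\bar\nu}(z(t))\lesssim\eps^{1/2}$. Averaging the derivative of $F_j(z(\cdot))$ over the interval, and using \eqref{path}, we find $|\cD_{\bar\nu}F_j(z(t))|\lesssim\eps^{1/4}$. Then \eqref{Loj} gives
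$$\sup_t|F_{j+1}(z(t))|\lesssim\eps^{\gamma_0/4}.$$

Choose $k$ with $2k+1\ge3(4/\gamma_0)^{2d+1}$. If the cost were at most $T^{2k+1}$, then induction from $F_0=0$ would give $|F_{2n+1}(z(t))|\lesssim T^3$. But $z(t)$ lies in a fixed compact set disjoint from $Y_{2n+1}$, so this is impossible for small $T$. Hence $(A,C)$ is of type $k$.

\medskip\noindent
{\bf Part 2: Eigenfunctions.} We show that the following property holds on a dense $G_\delta$ set:
\begin{equation}\label{U}
\text{if $u$ is an eigenfunction of $A$ and $c\cdot u=0$ on an open set, then $u=0$ on that set.}
\end{equation}
Together with Part 1 and Baire's theorem, this proves (i).

Fix a ball $\mathsf B\Subset\Omega$ from a countable base, and an integer $j\ge1$. Consider the systems having a normalized real eigenfunction $u$, with eigenvalue at most $j$, such that $c\cdot u=0$ on $\mathsf B$ and $\|u\|_{L^2(\mathsf B)}\ge1/j$. They form a closed set, because $V$ embeds compactly in $H$. It suffices to prove that this set has empty interior.

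Given $A$, let $u_1,\dots,u_l$ be a real basis of the space spanned by the restrictions to $\mathsf B$ of the eigenfunctions with eigenvalue at most $j$. A nonzero continuous function is nonzero at infinitely many points. So we can choose, by induction, distinct points $x_i\in\mathsf B$ and vectors $c_i$ such that $\det(c_i\cdot u_{i'}(x_i))_{i,i'}\ne0$. This determinant is then a nonzero polynomial in the $c_i$. Hence there is a smooth field $c'$, arbitrarily close to $c$, for which $u\mapsto c'\cdot u$ is injective on that space. This settles case (II).

In case (I), write $c'=\phi Qc$, where $\phi>0$ and $Q(x)$ is orthogonal and $C^\infty$-close to the identity. The operator $Q^TAQ$ belongs to the family and is close to $A$. It has the same eigenvalues as $A$, with eigenfunctions $Q^Tu$. Since $c\cdot Q^Tu=\phi^{-1}c'\cdot u$, it lies outside the closed set in question.

\medskip\noindent
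{\bf Part 3: Localized damping.} Let $B\ge0$ be a real bounded operator on $H$. By Lemmas \ref{semi} and \ref{red}, the damping $B$ fails to stabilize exponentially in exactly two situations. Either $Bu=0$ for an eigenfunction $u$ of $A$, or there is a sequence $h\to0$ with
$$\|u_h\|_1=1,\qquad\|(h^2A-1)u_h\|_{-1}=o(h),\qquad\|Bu_h\|\to0 .$$
Each such obstruction for $B=\alpha I$ is clearly one for $B=\alpha cc^T$.

Conversely, suppose that an eigenfunction satisfies $\alpha\,c\cdot u=0$. Then $\alpha u=0$ by \eqref{U}. Next, let $u_h$ be a sequence as above for $B=\alpha cc^T$. If $\chi\in C^\infty(\overline\Omega)$ is supported in $\{\alpha>0\}$, then \eqref{obs} applies to $\chi u_h$, so $\chi u_h\to0$. We may take $\chi=1$ on $\{\alpha\ge\eps\}$, for any $\eps>0$. Hence $\|\alpha u_h\|\to0$. The two dampings thus have the same obstructions, which proves (ii). \qed

\section{Proof of Theorem \ref{sharp}}

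We prove the three assertions in turn. In the first two parts, we set
$$T=h^{\sigma/(2k+1)},\qquad\text{so that}\qquad h\le h^\sigma\le T,\quad T^{2k}=h^\sigma/T .$$

\noindent
{\bf Part 1: The upper bound.} If (i) fails, Lemma \ref{red} provides a sequence $h\to0$ with $\|u\|_1=1$ and $\|\cP_hu\|_{-1}\le h\mu$, where $\mu\ge1$ and $T\mu\to0$. By \eqref{diss}, \eqref{hyp} holds with $E=\mu^{1/2}$. We reach a contradiction by showing that each localized piece $w=\chi u$ tends to zero.

We may choose the boundary charts so that $\cK$ contains no undamped point. In these charts, \eqref{pos} holds with $a=0$ and $r=1$. Lemma \ref{com} gives $\|w\|_1^2\lesssim\delta^2+T$, with $\delta$ as in \eqref{delta}. This tends to zero, since $h^\sigma\mu\le T\mu$.

In an interior chart, \eqref{weak} holds for all $\varphi\in H^1(\R^d)$. In view of \eqref{Cw} and $h\mu\le1$, it follows that \eqref{del} holds with $\delta=h^{\sigma/2}E$. Apply Lemma \ref{esc} with $r=c_1T^k$, where $c_1$ is a small constant. Then $r\gtrsim h^{\sigma/2}\ge h^{1/2}$ and $r^{-2}\delta^2\lesssim T\mu$. Set $\varphi=\psi(hD)\hat aw_0$. Since $\|[P,\psi(hD)]w\|\lesssim h$, Lemma \ref{com} gives
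$$\|w\|_1^2\lesssim h^{-1}|\langle(P-1)w,\varphi\rangle|+T\mu .$$
We have $\|\varphi\|_1\lesssim T$ and, by \eqref{Cw},
$$\|C\varphi\|_{H^\theta}\lesssim h^{-\theta}\|C\varphi\|_1\lesssim h^{-\theta}\big(T\|Cw_0\|+hT/r\big)\lesssim TE .$$
Hence \eqref{weak} yields $\|w\|_1^2\lesssim T\mu\to0$.

\medskip\noindent
{\bf Part 2: The lower bound.} We extend $\varpi$ and $v$ from a neighbourhood of $\rho_0$ to compactly supported symbols. By homogeneity, $d\varpi(\rho_0)\ne0$. The normal form theorem \cite[Theorem 12.3]{Zw} provides an elliptic Fourier integral operator that conjugates $\varpi^w-1$ near $\rho_0$ to $hD_{x_1}$ near the origin. Its canonical transformation sends the integral curve of $H_\varpi$ to the $x_1$-axis.

In the model, take the function
$$\zeta(x_1/T)\exp\big(-(x_2^2+\dots+x_d^2)/2h\big),\qquad0\ne\zeta\in C_c^\infty(\R),$$
normalized in $L^2$. On it, $x_1^k$ is $O(T^k)$ and $hD_{x_1}$ is $O(h/T)$, while $x_i$ and $hD_{x_i}$ are $O(h^{1/2})$ for $i\ge2$. Note that $h/T\le h^{1/2}\le T^k$. A symbol that vanishes to order $k$ at the origin along the $x_1$-axis lies in the ideal generated by $x_1^k,x_2,\dots,x_d,\xi_1,\dots,\xi_d$. Transporting back and using Egorov's theorem, we obtain a scalar function $\phi$, microlocalized at $\rho_0$, with
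$$\|\phi\|=1,\qquad\|(\varpi^w-1)\phi\|\lesssim h/T,\qquad\|\ell^w\phi\|\lesssim T^k .$$
Let $\chi\in C_c^\infty(\Omega)$ be equal to $1$ near the projection of $\rho_0$.

If $\theta\le1/2$, take $u=\chi v^w\phi$, $f=(h^2A-1)u$ and $g=0$. Since $(p-1)v=(\varpi-1)v$, we have $\|f\|\lesssim h/T$. Also
$$\|\Lambda^\theta Cu\|\lesssim h^{-\theta}\|Cu\|_1\lesssim h^{-\theta}T^k=T^{-1/2}.$$

If $\theta>1/2$, take $u=\chi\Pi v^w\phi$, so that $Cu=0$. Write $(h^2A-1)u=f+C^Tg$, with
$$f=\Pi(h^2A-1)u,\qquad g=(CC^T)^{-1}C(h^2A-1)u .$$
Now $\Pi v=v$ and $\Pi(p-1)v=(\varpi-1)v$, so $\|f\|\lesssim h/T$. By \eqref{ell}, $\|g\|\lesssim T^k$. The function $g$ has compact support in $\Omega$ and is microlocalized away from $\xi=0$. Therefore
$$h^{-1}\|\Lambda^{-\theta}g\|\lesssim h^{\theta-1}T^k=T^{-1/2}.$$

In both cases $\|u\|\to1$. Lemma \ref{red}(b) gives $1\lesssim R_\theta/T+(R_\theta/T)^{1/2}$, that is, $R_\theta(\lambda)\gtrsim T$.

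\medskip\noindent
{\bf Part 3: Computation of the type.} The case $k=\infty$ follows from (ii). Let $k<\infty$. It suffices to prove that $(A,C)$ is of type $k$. Indeed, (i) and (ii) then give the two-sided estimate, and they also exclude any smaller type.

The undamped set is compact and lies over the interior. Gliding paths, and short interior paths starting away from this set, cost at least $c_0T$. So consider a path of cost $\eps$ near an undamped point.

For $\tilde v\in S^{N-1}$ we have $|(p^\theta-1)\tilde v|\lesssim q(\rho,\tilde v)^{1/2}$. As the eigenvalue is simple, it follows that $\min_\pm|\tilde v\pm v(\rho)|\lesssim q(\rho,\tilde v)^{1/2}$. Hence also $|\ell(\rho)|\lesssim q(\rho,\tilde v)^{1/2}$. Differentiating $\varpi=pv\cdot v$ gives $d\varpi=(dp)v\cdot v+2(p-1)v\cdot dv$. Consequently, along the path,
$$|\dot\rho-H_\varpi(\rho)|+|\ell(\rho)|\lesssim q_\nu(\rho)^{1/2}.$$
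Let $\rho^0(t)$ be the integral curve of $H_\varpi$ with the same initial point. Gronwall's inequality gives $|\rho(t)-\rho^0(t)|^2\lesssim T\eps$. Thus
$$\int_0^T|\ell(\rho^0(t))|^2\,dt\lesssim\eps .$$
On the other hand, $\sum_{j\le k}|H_\varpi^j\ell|$ is bounded below near each undamped point. By Taylor's formula and the equivalence of norms on polynomials of degree $k$, the last integral is at least $c_0T^{2k+1}$ for small $T$. Compactness of the undamped set completes the proof. \qed

\section{Examples of application}

\begin{enumerate}
\item {\bf Interacting membranes.} In a smooth bounded domain, with Dirichlet conditions, consider
$$\partial_t^2y_j-\dv(a_j(x)\nabla y_j)+\Lambda^{2\theta}\partial_t(y_1+\dots+y_N)=0,\qquad1\le j\le N,$$
with smooth positive coefficients $a_j$. If they are pairwise distinct at every point of $\overline\Omega$, there is no undamped point. Theorem \ref{sharp}(i) then gives $R_\theta(\lambda)=O(\lambda^{-\sigma})$, and analyticity for $\theta=1/2$, in agreement with \cite{KLT}.

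If $a_1\equiv a_2$, the energy of $y_1-y_2$ is conserved. Nevertheless, by Theorem \ref{gen}, an arbitrarily small conservative perturbation of the form \eqref{defA} makes the semigroup Gevrey for all $\theta\in(0,1)$ and exponentially stable for all $\theta\in[0,1]$. This is true for every $N$ and all $a_j$.

\medskip
\item {\bf Anisotropic elastic bodies.} In a smooth bounded domain of $\R^3$, consider the clamped body
$$u_{tt}-\dv(\mathsf E(x)\nabla^{\rm sym}u)+\alpha(x)(c\cdot u_t)c=0 .$$
For a generic pair $(\mathsf E,c)$, the energy decays exponentially for every continuous $\alpha\ge0$ for which damping all three components gives exponential decay. This includes $\alpha\equiv1$. If the damping is replaced by $c\,\Lambda^{2\theta}(c\cdot u_t)$, with $0<\theta<1$, the semigroup is moreover of Gevrey class. No assumption on the acoustic axes is needed.

\medskip
\item {\bf An explicit exponent.} On $\mathbb T^2$, let $A=-a\Delta-b\nabla\dv+1$, with $a,b>0$. Let $Cu=c\cdot u$, where
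$$c=(\cos\phi,\sin\phi),\qquad\phi(x)=x_1+\sin x_2 .$$
The eigenvalues of $p$ are simple and $\Pi p\Pi$ has rank one. So all undamped points are regular, for every $\theta$. The least type does not depend on $\theta$, and we compute it for $\theta=1/2$.

The rays are the lines $x+t\omega$, with polarization $\omega$ or $\omega^\perp$. Hence $k(\rho_0)$ is the order of vanishing of $\phi(x+t\omega)-\phi(x)$ at $t=0$. The first three derivatives of this function are
$$\omega_1+\omega_2\cos x_2,\qquad-\omega_2^2\sin x_2,\qquad-\omega_2^3\cos x_2 .$$
They never vanish together. The first two vanish for $x=(\pi/4,0)$ and $\omega=(1,-1)/\sqrt2$, and there the pressure wave is undamped. Therefore $k=3$, and
$$R_\theta(\lambda)\asymp\lambda^{-2\min(\theta,1-\theta)/7},\qquad0<\theta<1 .$$
In particular, for $\theta=1/2$ the semigroup is of Gevrey class $\delta$ for every $\delta>7$, and it is not analytic. If $c$ is constant instead, then $k=\infty$, and the resolvent has no polynomial decay.
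\end{enumerate}

\end{document}
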